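\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prg}[thm]{}

\newcommand{\ph}{\varphi}
\newcommand{\wi}{\widehat}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\V}{\mathcal{V}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Exc}{\operatorname{Exc}}

\title{The Lefschetz defect of strata in Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

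\begin{document}
\begin{abstract}
Let $X$ be a smooth complex Fano variety and $D$ a simple normal crossing divisor with $-(K_X+D)$ nef. We prove that a stratum of $D$ of codimension $c$ meets all but at most $3c$ components of $D$. The bound is sharp for every $c$, does not depend on $\dim X$, and allows arbitrary small contractions. In particular $\rho_X-\rho_W\leq 3c$ for every invariant subvariety $W$ of codimension $c$ in a toric Fano manifold. We also show that every component of $D$ contains at least one third of the minimal strata. The main tools are vanishing for log canonical centers, $\pr^1$-links, and Berndtsson's convexity theorem.
\end{abstract}
\maketitle

\section{Introduction}
\noindent The Picard number $\rho_X$ of a smooth complex Fano variety $X$ of dimension $n$ is expected to be at most $9n/2$. This is known for $n\leq 4$, by classification for $n\leq 3$ and by the work of Casagrande \cite{small,twelve,seven} for $n=4$.

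That work rests on a Lefschetz-type theorem for divisors. Given a subvariety $W\subset X$, let $\N(W,X)\subseteq\N(X)$ be the span of the classes of the curves in $W$, and set
$$\delta(W):=\codim\N(W,X).$$
If $W$ is a prime divisor, then $\delta(W)\leq 8$, whatever the dimension of $X$ \cite{codim}. The exceptional locus of a small contraction has codimension at least two, so this theorem does not apply to it, and small contractions account for much of the difficulty in \cite{small,seven}. One would like a bound on $\delta(W)$ which is linear in the codimension of $W$ and independent of $n$. Such a bound for all $W$ would also give a linear bound on $\rho_X$, by taking for $W$ a point.

We do not obtain this in general, and the conjecture $\rho_X\leq 9n/2$ remains open. Our main result is a sharp bound of this kind for the strata of a normal crossing divisor. It controls the part of $\delta(W)$ that comes from components of the divisor.

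\begin{thm}\label{main}
Let $X$ be a smooth Fano variety of dimension $n$, and $D=D_1+\cdots+D_m$ a simple normal crossing divisor such that $-(K_X+D)$ is nef. Let $W$ be a stratum of $D$ of codimension $c$. Then at most $3c$ of the divisors $D_1,\dotsc,D_m$ are disjoint from $W$. Moreover
$$\delta(W)\leq 3c+\gamma,$$
where $\gamma:=n+\rho_X-m$ is the complexity of $(X,D)$.
\end{thm}

The constant $3c$ is optimal for every $c$, and the statement fails when $-K_X$ is only nef and big; see \S\ref{examples}. The toric boundary of a toric variety has $\gamma=0$, so we get the following.

\begin{corollary}\label{toric}
Let $X$ be a smooth toric Fano variety.
\begin{enumerate}[$(a)$]
\item If $W\subset X$ is an invariant subvariety of codimension $c$, then $\rho_X-\rho_W\leq 3c$.
\item If $f\colon X\to Y$ is an elementary birational contraction and $\Exc(f)$ has codimension $c$, then $\rho_X\leq 3c+1+\rho_{f(\Exc(f))}$.
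\end{enumerate}
\end{corollary}

\medskip

\noindent{\bf Previous work.} For $c=1$, Cor.~\ref{toric}$(a)$ is due to Casagrande \cite{toricbir}. She also proved that $\rho_X\leq 2n$ for $\Q$-factorial Gorenstein toric Fano varieties \cite{vertices}, and He and Nill \cite{henill} have recently removed the assumption of $\Q$-factoriality. These two proofs sort the vertices of a reflexive polytope by their level with respect to one facet, using a lemma of Nill \cite{nill}. The count by levels in \S\ref{proofs} is modelled on them.

When $-(K_X+D)$ is ample, $D$ has at most $n$ components. No such bound holds for log Calabi--Yau pairs on arbitrary smooth varieties; see \cite{LM}. The generalized Mukai conjecture, proved in \cite{mukai}, gives $\rho_X\leq n$ when $X$ has no rational curve of anticanonical degree one. Such curves are allowed here.

\medskip

\noindent{\bf New results.} We call the minimal strata of $D$ its \emph{vertices}. They form a graph, in which two vertices are joined when they are the only two vertices of a stratum of dimension one more. In the toric case this is the graph of the moment polytope. For a vertex $Z$ and a stratum $W$, let $d(Z,W)$ be the distance in this graph from $Z$ to the set of vertices contained in $W$. We deduce Th.~\ref{main} from the following.

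\begin{thm}\label{main2}
Let $X$ and $D$ be as in Th.~\ref{main}.
\begin{enumerate}[$(a)$]
\item If $W$ is a stratum of codimension $c$, the average of $d(Z,W)$ over all vertices $Z$ is at most $c$.
\item Every component of $D$ contains at least one third of the vertices.
\end{enumerate}
\end{thm}

\smallskip

\noindent{\sc Strategy of the proof.} Fix $W$. The \emph{level} of a vertex $Z$ is the largest multiplicity that can be imposed along $W$ on $-K_X$, asymptotically, without creating base points on $Z$. We prove three facts about it.

First, the level is an integer. This is a rounding argument in the style of the rationality theorem.

Second, a vertex of positive level has a neighbour of smaller level. To find it we run a minimal model program and apply Koll\'ar's theorem on $\pr^1$-links. We need no information on the flips that occur.

Third, the average level is at most $c$. For a toric variety this amounts to the classical fact that the vertices of the anticanonical polytope sum to zero. In general we obtain it from Berndtsson's convexity theorem, applied to measures which concentrate on the vertices.

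\medskip

\noindent{\bf Summary.} Section \ref{notation} fixes the notation and states the results that we quote. Section \ref{level} contains the first two facts above, and Section \ref{average} the third. In Section \ref{last} we prove the theorems and give examples.

\section{Notation and preliminaries}\label{notation}
\noindent We work over $\C$. We follow \cite{KM} for singularities of pairs and \cite{HK} for Mori dream spaces. A \emph{stratum} of a dlt pair $(Y,\Delta_Y)$ is either $Y$ or an lc center, namely an irreducible component of an intersection of components of $\lfloor\Delta_Y\rfloor$. By adjunction, a stratum $S$ carries a boundary $\Delta_S$ such that $(S,\Delta_S)$ is dlt and $K_S+\Delta_S\sim_\Q(K_Y+\Delta_Y)_{|S}$. An \emph{lc place} of a pair is a divisorial valuation with log discrepancy zero.

\begin{prg}\label{setting}
Throughout the paper $X$ and $D\neq 0$ are as in Th.~\ref{main}, and $A:=-K_X$. We fix $k_0$ such that $|kA|$ is base-point-free for every $k\geq k_0$.

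A nef divisor on $X$ is semiample. Choose an even integer $q>0$ such that $|-q(K_X+D)|$ is base-point-free, let $H$ be a general member (possibly $H=0$), and set
$$\Delta:=D+\tfrac1q H.$$
Then $\Delta$ has simple normal crossing support and $K_X+\Delta\sim_\Q 0$. The strata of $(X,\Delta)$ are $X$ and the strata of $D$. We fix $s_\Delta\in H^0(X,qA)$ with divisor $q\Delta$, so that $\omega:=s_\Delta^{-1}$ generates $H^0(X,q(K_X+\Delta))$.
\end{prg}

\begin{thm}[\cite{sources}, Th.~10 and Prop.~14]\label{links}
Let $(Y,\Delta_Y)$ be a projective dlt pair with $K_Y+\Delta_Y\sim_\Q0$, and $Z$ a minimal stratum.
\begin{enumerate}[$(a)$]
\item Let $f\colon Y\to T$ be a surjective morphism with connected fibers. Let $E$ be a stratum such that $Z\not\subset E$ and $f(Z)\cap f(E)\neq\emptyset$. Then there is a stratum $C\supset Z$ such that $\dim C=\dim Z+1$, $f(C)=f(Z)$, and $(C,\Delta_C)$ has exactly two lc places.
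\item Let $Z'$ be another minimal stratum, and $\omega$ a trivializing section of $q(K_Y+\Delta_Y)$, with $q$ even. Then there is a birational map $Z\dashrightarrow Z'$ which identifies the Poincar\'e residues of $\omega$ on $Z$ and on $Z'$.
\end{enumerate}
\end{thm}

In $(a)$, $C$ is the first link in a chain of $\pr^1$-links joining $Z$ to a stratum contained in $E$.

\begin{definition}
A {\bf vertex} is a minimal stratum of $(X,\Delta)$, and $\V$ is the set of vertices. By Th.~\ref{links}$(b)$ all vertices have the same codimension, which we denote by $r$. Two distinct vertices are {\bf neighbours} if they are the only two vertices contained in some stratum of codimension $r-1$.
\end{definition}

\begin{remark}\label{easy}
The following properties hold because $D$ has simple normal crossings.
\begin{enumerate}[$(a)$]
\item A vertex which meets a stratum is contained in it.
\item If $Z$ and $Z'$ are neighbours, at most one component of $D$ contains $Z$ but not $Z'$.
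\item A vertex $Z\subset D_j$ has at most one neighbour not contained in $D_j$. Indeed $Z$ lies in exactly one stratum of codimension $r-1$ which is not contained in $D_j$.
\end{enumerate}
\end{remark}

Let $\Theta$ be an effective $\Q$-divisor on $X$. Take a log resolution $g\colon Y\to X$ and write $K_Y+\Theta_Y=g^*(K_X+\Theta)$. The \emph{non-lc ideal} of $(X,\Theta)$ is
$$\mathcal{J}:=g_*\ol_Y\bigl(\lceil-\Theta_Y^{<1}\rceil-\lfloor\Theta_Y^{>1}\rfloor\bigr).$$
It does not depend on $g$, and its zero locus is the set where $(X,\Theta)$ is not lc.

\begin{thm}[\cite{fujino}, Th.~8.1]\label{vanishing}
Let $V$ be a union of lc centers of $(X,\Theta)$, with the reduced structure, which is disjoint from the zero locus of $\mathcal J$. Let $L$ be a Cartier divisor such that $L-(K_X+\Theta)$ is ample. Then $H^1(X,\mathcal I_V\mathcal J\otimes\ol_X(L))=0$. In particular the restriction
$$H^0(X,\mathcal J\otimes\ol_X(L))\longrightarrow H^0(V,\ol_V(L))$$
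is surjective.
\end{thm}

We write a (possibly singular) hermitian metric on $A$ as $e^{-\ph}$, and call $\ph$ its \emph{weight}. In local coordinates, with the induced frame of $A$, $\ph$ is a function. The local measures $e^{-\ph}d\lambda$, where $d\lambda$ is the Lebesgue measure, glue to a measure on $X$, which we also denote by $e^{-\ph}$. A non-zero section $s$ of $kA$ gives the weight $\frac1k\log|s|^2$.

\begin{thm}[\cite{berndtsson}, Th.~1.1]\label{convexity}
Let $(\ph_\tau)_{\tau\in\R}$ be a smooth family of weights on $A$ such that the local functions $(x,\zeta)\mapsto\ph_{\operatorname{Re}\zeta}(x)$ are plurisubharmonic on $X\times\C$. Then $\tau\mapsto-\log\int_Xe^{-\ph_\tau}$ is convex.
\end{thm}

\begin{thm}[\cite{BMSZ}, Cor.~1.3]\label{complexity}
Let $(Y,\Delta_Y)$ be a projective lc pair with $Y$ smooth and $-(K_Y+\Delta_Y)$ nef. Let $S_1,\dotsc,S_h$ be non-zero effective integral divisors with $S_1+\cdots+S_h\leq\Delta_Y$. Then their numerical classes span a space of dimension at least $h-\dim Y$.
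\end{thm}

\section{The level of a vertex}\label{level}
\noindent In this section and the next we fix a stratum $W$ of codimension $c\geq1$. Let $\pi\colon\wi X\to X$ be the blow-up of $W$ and $E:=\pi^{-1}(W)$. If $c=1$, then $\wi X=X$ and $E=W$. Write
$$K_{\wi X}+\wi\Delta=\pi^*(K_X+\Delta).$$
Then $\wi\Delta$ is a boundary with simple normal crossing support, in which $E$ has coefficient one. For integers $k\geq1$ and $y\geq 0$ set
$$F_{k,y}:=\bigl\{s\in H^0(X,kA)\,\big|\,\mult_Ws\geq y\bigr\}=H^0(\wi X,k\pi^*A-yE).$$

\begin{definition}
Let $V$ be a non-empty union of vertices not contained in $W$. The {\bf level} of $V$ is
$$\ell(V):=\sup\bigl\{y/k\,\big|\,F_{k,y}\text{ has no base point on }V\bigr\}.$$
For a vertex $Z\subseteq W$ we set $\ell(Z):=0$.
\end{definition}

We have $V\cap W=\emptyset$ by Rem.~\ref{easy}$(a)$, so $\ell(V)>0$ because $A$ is ample. Moreover $\ell(V)$ is finite, because $\pi^*A-xE$ is not pseudoeffective for $x\gg0$.

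\subsection{Integrality}

\begin{lemma}\label{rounding}
Let $V$ be as above and $0<x<\ell(V)$. For every $k\geq1$ the restriction $F_{k,\lceil kx\rceil}\to H^0(V,\ol_V(kA))$ is surjective.
\end{lemma}
\begin{proof}
Choose $k'$ and $y'$ such that $y'/k'>x$ and $F_{k',y'}$ has no base point on $V$. Replacing $(k',y')$ by a multiple, we may assume that $k'\geq k$. Let $M$ be the divisor of a general element of $F_{k',y'}$. Choose a rational number $\theta\in(0,k)$ with $\theta y'/k'>kx$, and set
$$\Theta:=\Delta+\frac{\theta}{k'}M.$$
By Bertini, $\Theta$ is a boundary with simple normal crossing support outside the base locus of $F_{k',y'}$. Hence $V$ is a union of lc centers of $(X,\Theta)$, and it is disjoint from the non-lc locus. The divisor $kA-(K_X+\Theta)\sim_\Q(k-\theta)A$ is ample. By Th.~\ref{vanishing}, every section of $\ol_V(kA)$ lifts to a section $s$ of $\mathcal J\otimes\ol_X(kA)$.

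On a log resolution dominating $\wi X$, the coefficient of $E$ in the log pull-back of $\Theta$ is
$$1+\frac{\theta}{k'}\mult_WM>1+kx.$$
By the definition of $\mathcal J$ we get $\mult_Ws\geq\lfloor1+kx\rfloor\geq\lceil kx\rceil$.
\end{proof}

\begin{proposition}\label{integer}
Let $V$ be as above and $a:=\ell(V)$. Then $a$ is a positive integer, and the restriction $F_{k,ka}\to H^0(V,\ol_V(kA))$ is surjective for every $k\geq1$. Moreover $a$ is the minimum of $\ell(Z)$ over the vertices $Z\subseteq V$.
\end{proposition}
\begin{proof}
Fix $k$. For $x$ slightly smaller than $a$ we have $\lceil kx\rceil=\lceil ka\rceil$. Hence $F_{k,\lceil ka\rceil}$ surjects onto $H^0(V,\ol_V(kA))$ by Lemma \ref{rounding}.

If $k\geq k_0$, it follows that $F_{k,\lceil ka\rceil}$ has no base point on $V$, so $\lceil ka\rceil\leq ka$ by the definition of the level. Thus $ka\in\Z$ for every $k\geq k_0$, and $a\in\Z$.

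Finally let $b$ be the minimum of the $\ell(Z)$. Clearly $a\leq b$. For $k\geq k_0$ and a vertex $Z\subseteq V$, the space $F_{k,kb}$ contains $F_{k,k\ell(Z)}$, which has no base point on $Z$ by what precedes. Therefore $a\geq b$.
\end{proof}

\subsection{Descent along $\pr^1$-links}

\begin{proposition}\label{descent}
Every vertex $Z\not\subset W$ has a neighbour $Z'$ with $\ell(Z')<\ell(Z)$.
\end{proposition}
\begin{proof}
Set $a:=\ell(Z)$ and $P:=\pi^*A-aE$. We identify $Z$ with its inverse image in $\wi X$. We have $H^0(\wi X,kP)=F_{k,ka}$, so $Z$ is disjoint from the stable base locus of $P$ by Prop.~\ref{integer}. On the other hand, by the definition of the level,
\begin{equation}\tag{$*$}\label{maximal}
F_{k,ka+1}\ \text{ has a base point on $Z$, for every }k\geq 1.
\end{equation}

\begin{prg}
For small $\varepsilon>0$, the log pull-back of $(X,(1-\varepsilon)\Delta)$ to $\wi X$ is a klt pair with effective boundary, and its anti-log-canonical divisor $\varepsilon\pi^*A$ is nef and big. Therefore $\wi X$ is a Mori dream space by \cite[Cor.~1.3.2]{BCHM}.

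We run a minimal model program for $P$. This gives a birational contraction $\wi X\dashrightarrow X'$ such that the transform $P'$ of $P$ is semiample. The map is an isomorphism outside the stable base locus of $P$, in particular in a neighbourhood of $Z$. Let $h\colon X'\to T$ be the contraction defined by $P'$, and write $P'\sim_\Q h^*G$ with $G$ ample. For $k$ large and divisible we have
$$F_{k,ka}=H^0(X',kP')=h^*H^0(T,kG).$$

The divisor $E$ is not contracted. Otherwise it would lie in the stable base locus of $P$, so that $F_{k,ka}=F_{k,ka+1}$, against \eqref{maximal}. Let $E'\subset X'$ be its transform.
\end{prg}

\begin{prg}\label{meet}
We show that $h(Z)\cap h(E')\neq\emptyset$.

Suppose otherwise. For $k$ large and divisible, the sections of $kG$ vanishing on $h(E')$ have no common zero on $h(Z)$. Their pull-backs belong to $F_{k,ka+1}$, which contradicts \eqref{maximal}.
\end{prg}

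\begin{prg}
Let $\Delta'$ be the transform of $\wi\Delta$ in $X'$. Since $K_{\wi X}+\wi\Delta\sim_\Q0$, the pair $(X',\Delta')$ is crepant birational to $(X,\Delta)$, hence lc.

Let $g\colon(Y,\Delta_Y)\to(X',\Delta')$ be a crepant dlt model \cite[Th.~3.1]{KK}. It is obtained by a relative minimal model program from a log resolution, which can be chosen to be an isomorphism over the simple normal crossing locus. Thus we may assume that $g$ is an isomorphism over a neighbourhood of $Z$.

Then $Z$ is a minimal stratum of $(Y,\Delta_Y)$, and the transform of $E'$ is a stratum which does not contain $Z$. By \ref{meet} we can apply Th.~\ref{links}$(a)$ to $f:=h\circ g$. We get a stratum $C_Y\supset Z$ of dimension $\dim Z+1$ such that $f(C_Y)=f(Z)$ and $(C_Y,\Delta_{C_Y})$ has exactly two lc places.

The pairs $(Y,\Delta_Y)$ and $(X,\Delta)$ are isomorphic near $Z$, so $C_Y$ is the transform of a stratum $C\subseteq X$ of codimension $r-1$. The pairs $(C,\Delta_C)$ and $(C_Y,\Delta_{C_Y})$ are crepant birational, because both boundaries are determined by the residue of $\omega$. Now $\lfloor\Delta_C\rfloor$ is the disjoint union of the vertices contained in $C$, and these are all the lc places of $(C,\Delta_C)$. Hence $C$ contains exactly two vertices $Z$ and $Z'$, which are neighbours.
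\end{prg}

\begin{prg}
Suppose that $\ell(Z')\geq a$. Then $Z'\not\subset W$, and $\ell(Z\cup Z')=a$ by Prop.~\ref{integer}. By the same proposition, for $k$ large and divisible there is $s\in F_{k,ka}$ which vanishes identically on $Z$ but not on $Z'$.

The section $s$ is the pull-back of a section of $kG$, which must vanish on $f(Z)=f(C_Y)$. Therefore $s$ vanishes on $C$, and in particular on $Z'$, a contradiction. \qedhere
\end{prg}
\end{proof}

Since levels are non-negative integers, Prop.~\ref{descent} gives by induction:

\begin{corollary}\label{distance}
For every vertex $Z$ we have $d(Z,W)\leq\ell(Z)$.
\end{corollary}

\section{The average level}\label{average}
\noindent We keep the notation of Section \ref{level}.

\begin{proposition}\label{mean}
We have $\displaystyle\frac1{|\V|}\sum_{Z\in\V}\ell(Z)\leq c$.
\end{proposition}

The multiplicity along $W$ defines a ray of metrics on $A$. Along this ray we consider a convex function whose slope at infinity is bounded by a log discrepancy, as in Berman's study of the Ding functional \cite{berman}. Its slope at a finite time is an average over $X$. We then let the averaging measure concentrate on the vertices, as in \cite{CLT,BJ}.

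\begin{proof}[Proof of Prop.~\ref{mean}]
Fix $k\geq k_0$, and choose a basis $s_1,\dotsc,s_N$ of $H^0(X,kA)$ such that every $F_{k,y}$ is spanned by a part of the basis. Set
$$\lambda_i:=\frac1k\mult_Ws_i,\qquad
\ph_\tau:=\frac1k\log\sum_{i=1}^Ne^{k\lambda_i\tau}|s_i|^2,\qquad
\psi:=\frac1q\log|s_\Delta|^2.$$
The family $(\ph_\tau)_{\tau\in\R}$ satisfies the assumptions of Th.~\ref{convexity}.

\begin{prg}\label{speed}
The derivative with respect to $\tau$ is
$$\dot\ph_\tau=\frac{\sum_i\lambda_ie^{k\lambda_i\tau}|s_i|^2}{\sum_ie^{k\lambda_i\tau}|s_i|^2}.$$
It is a smooth function on $X$, bounded independently of $\tau$. As $\tau\to+\infty$, its value at a point $x$ tends to $\max\{\lambda_i\,|\,s_i(x)\neq0\}$.

If $x$ lies on a vertex $Z$, this limit is at least $\ell(Z)$. This is trivial if $Z\subseteq W$. Otherwise $F_{k,k\ell(Z)}$ has no base point on $Z$ by Prop.~\ref{integer}, and it is spanned by the $s_i$ with $\lambda_i\geq\ell(Z)$.
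\end{prg}

\begin{prg}
For $t\in(0,1)$ the pair $(X,(1-t)\Delta)$ is klt, so the measure
$$\mu_{t,\tau}:=e^{-t\ph_\tau-(1-t)\psi}$$
is finite. We show that the function $\Phi_t(\tau):=-\log\mu_{t,\tau}(X)$ is convex.

For $\varepsilon>0$ the weight $\psi_\varepsilon:=\frac1q\log(e^{q\psi}+\varepsilon e^{q\ph_0})$ is smooth and plurisubharmonic, and it decreases to $\psi$ as $\varepsilon\to0$. Th.~\ref{convexity} applies to the family $t\ph_\tau+(1-t)\psi_\varepsilon$. By monotone convergence, $\Phi_t$ is a pointwise limit of convex functions.
\end{prg}

\begin{prg}\label{slope}
We show that for every $t\in(0,1)$ and $\tau\in\R$,
$$\frac{1}{\mu_{t,\tau}(X)}\int_X\dot\ph_\tau\,d\mu_{t,\tau}\leq c.$$

Choose coordinates $z_1,\dotsc,z_n$ centered at a general point of $W$ and defined on a neighbourhood of the closed unit polydisc, in which $\Delta=\{z_1\cdots z_c=0\}$ and $W=\{z_1=\cdots=z_c=0\}$. For $\tau\geq0$ let $\Omega_\tau$ be the part of the polydisc where $|z_1|,\dotsc,|z_c|\leq e^{-\tau/2}$.

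Since $s_i$ has multiplicity $k\lambda_i$ along $W$, the functions $e^{k\lambda_i\tau}|s_i|^2$ are bounded on $\Omega_\tau$, uniformly in $\tau$. So $\ph_\tau$ is uniformly bounded above on $\Omega_\tau$. Hence there are positive constants $b,b'$, independent of $\tau$, such that
$$\mu_{t,\tau}(X)\geq b\int_{\Omega_\tau}|z_1\cdots z_c|^{2t-2}\,d\lambda=b'e^{-tc\tau}.$$
Thus $\Phi_t(\tau)\leq tc\tau-\log b'$ for $\tau\geq0$. Since $\Phi_t$ is convex, we get $\Phi_t'(\tau)\leq tc$ for every $\tau$. This is the required inequality, because
$$\Phi_t'(\tau)=\frac{t}{\mu_{t,\tau}(X)}\int_X\dot\ph_\tau\,d\mu_{t,\tau}.$$
\end{prg}

\begin{prg}\label{limit}
We now fix $\tau$ and let $t\to0$.

Around any point of $X$ there are coordinates in which $D=\{z_1\cdots z_l=0\}$ with $l\leq r$, and $H=\{w=0\}$, where $w$ is either $z_{l+1}$ or $1$. In these coordinates
$$e^{-\psi}=\frac{u\,d\lambda}{|z_1\cdots z_l|^2\,|w|^{2/q}},\qquad
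\mu_{t,\tau}=\frac{u\,v^t\,d\lambda}{|z_1\cdots z_l|^{2-2t}\,|w|^{2(1-t)/q}},$$
where $u$ and $v$ are smooth positive functions independent of $t$.

In one complex variable, $t|z|^{2t-2}d\lambda$ converges weakly to a positive multiple of the Dirac mass at the origin. Moreover $|w|^{-2/q}$ is locally integrable, because $q\geq2$. Hence $t^r\mu_{t,\tau}$ tends to zero in the charts with $l<r$. In the charts with $l=r$ it tends to a fixed positive multiple of the measure $u\,|w|^{-2/q}d\lambda$ on $\{z_1=\cdots=z_r=0\}$.

On a vertex $Z$, this last measure is
$$\mu_Z:=|\operatorname{Res}_Z\omega|^{2/q},$$
which is finite and non-zero. By Th.~\ref{links}$(b)$ and the change of variables formula, its total mass does not depend on $Z$. Therefore the probability measures $\mu_{t,\tau}/\mu_{t,\tau}(X)$ converge weakly to
$$\frac1{|\V|}\sum_{Z\in\V}\frac{\mu_Z}{\mu_Z(Z)}.$$
\end{prg}

\begin{prg}
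By \ref{slope} and \ref{limit}, for every $\tau$ we have
$$\frac1{|\V|}\sum_{Z\in\V}\frac1{\mu_Z(Z)}\int_Z\dot\ph_\tau\,d\mu_Z\leq c.$$
We let $\tau\to+\infty$, and conclude by \ref{speed} and dominated convergence. \qedhere
\end{prg}
\end{proof}

\section{The bound on the Lefschetz defect}\label{last}
\subsection{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Th.~\ref{main2}]
Statement $(a)$ follows from Cor.~\ref{distance} and Prop.~\ref{mean}.

For $(b)$, fix a component $D_j$. Let $N_0$, $N_1$, and $N_2$ be the numbers of vertices $Z$ for which $d(Z,D_j)$ is $0$, $1$, and at least $2$, respectively. Applying $(a)$ to $W=D_j$ we get
$$N_1+2N_2\leq N_0+N_1+N_2,$$
hence $N_2\leq N_0$.

A vertex at distance one has a neighbour in $D_j$, and a vertex in $D_j$ has at most one neighbour outside $D_j$ by Rem.~\ref{easy}$(c)$. Hence $N_1\leq N_0$, and $|\V|\leq3N_0$.
\end{proof}

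\begin{proof}[Proof of Th.~\ref{main}]
Set $J:=\{j\,|\,D_j\cap W=\emptyset\}$, and for a vertex $Z$ let $\nu(Z)$ be the number of indices $j\in J$ such that $Z\subseteq D_j$.

The function $\nu$ vanishes on the vertices contained in $W$. By Rem.~\ref{easy}$(b)$ its values at two neighbours differ by at most one. Therefore $\nu(Z)\leq d(Z,W)$ for every $Z$. Using both parts of Th.~\ref{main2} we obtain
$$\frac{|J|}3\leq\sum_{j\in J}\frac{|\{Z\in\V\,|\,Z\subseteq D_j\}|}{|\V|}
=\frac1{|\V|}\sum_{Z\in\V}\nu(Z)\leq\frac1{|\V|}\sum_{Z\in\V}d(Z,W)\leq c.$$
This proves the first statement.

Exactly $c$ components of $D$ contain $W$. The $m-c-|J|$ components which meet $W$ without containing it restrict to non-zero effective divisors on $W$, whose sum is at most $\Delta_W$. By Th.~\ref{complexity} their classes span a space of dimension at least
$$m-c-|J|-(n-c)=m-n-|J|.$$
The restriction of numerical classes of divisors from $X$ to $W$ has rank $\dim\N(W,X)$. Hence
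$$\delta(W)\leq\rho_X-m+n+|J|\leq\gamma+3c.\qedhere$$
\end{proof}

\begin{proof}[Proof of Cor.~\ref{toric}]
We apply Th.~\ref{main} to the toric boundary $D$. It has $n+\rho_X$ components, and its strata are the invariant subvarieties. Then $(a)$ follows from $\dim\N(W,X)\leq\rho_W$.

For $(b)$, recall that $W:=\Exc(f)$ is an irreducible invariant subvariety \cite{reid}. Since $f$ is elementary, the kernel of $f_*\colon\N(X)\to\N(Y)$ is one-dimensional, so $\dim\N(W,X)\leq1+\rho_{f(W)}$.
\end{proof}

\subsection{Examples}\label{examples}

\begin{example}[the constants are sharp]
Let $S$ be the del Pezzo surface of degree $6$. Its toric boundary is a hexagon, and each side $C$ contains two of the six vertices and is disjoint from three sides.

Let $Y$ be any smooth toric Fano variety, and take $X=S^c\times Y$ with its toric boundary. The stratum $W=C^c\times Y$ has codimension $c$, is disjoint from exactly $3c$ components, and has $\delta(W)=3c$. The components pulled back from the factors $S$ contain exactly one third of the vertices.
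\end{example}

\begin{example}[$-K_X$ must be ample]
The cubic surface $\{x_1x_2x_3=x_0^3\}\subset\pr^3$ has three singular points of type $A_2$. Its minimal resolution is a toric surface with $-K$ nef and big, whose boundary is a cycle of nine curves. Each of them is disjoint from six others, and contains two of the nine vertices.
\end{example}

\begin{example}[$-(K_X+D)$ must be nef]
On a del Pezzo surface of degree one, let $D$ be the sum of eight disjoint $(-1)$-curves. Each component of $D$ is disjoint from seven others.
\end{example}

\end{document}
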